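\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\BU}{\boldsymbol{U}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BY}{\boldsymbol{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Self-similar solutions by a monotonicity formula]
{A short proof of the existence of self-similar solutions to the steady Navier-Stokes equations in high dimensions}
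\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier-Stokes equations, self-similar solutions, monotonicity formula, Liouville theorem}
\subjclass[2020]{35Q30, 35C06, 35B45, 35B53, 76D05}

\begin{abstract}
Gui, Liu, Wang and Xie, and independently Ma, recently showed that every locally Lipschitz $(-3)$-homogeneous force admits a $(-1)$-homogeneous solution of the steady Navier-Stokes equations in $\R^n\setminus\{0\}$, for all $n\geq6$, and that the solution is unique when the force is small. We give a short, self-contained proof. It rests on a monotonicity formula for $r^{2-n}\int_{B_r}(|\Bu|^2+np)$ and on the Cauchy-Schwarz inequality for averages over balls. These two tools bound the total head pressure directly, without an auxiliary source flux. They also yield a Liouville theorem, which replaces the regularity criterion quoted in the earlier proofs.
\end{abstract}

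\maketitle

\section{Introduction and main results}

This paper concerns a velocity $\Bu$ and a pressure $p$ that solve
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla p=\Bf,\qquad \div\Bu=0
\end{equation}
for a prescribed force $\Bf$ of arbitrary size. The total head pressure is $H=\frac12|\Bu|^2+p$. We write $g_\pm=\max\{\pm g,0\}$.

\subsection{Regular solutions in high dimensions}
When $n\geq5$, the energy estimate alone is not known to imply regularity. Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94a,FR94b,FR95} and Struwe \cite{Struwe95} constructed regular solutions by exploiting the maximum principle for $H$. For bounded, compactly supported forces on $\R^n$, Li and Yang \cite{LY} reached $n\leq15$, and Wang and Yang \cite{WY} reached all dimensions. These last two proofs have two stages. One first estimates $H_+$ in $L^q_{\rm loc}$ for some $q>\frac n2$. A regularity criterion of Frehse-R\r{u}\v{z}i\v{c}ka type \cite[Proposition 2.3]{LY} then turns this estimate into a bound for the velocity.

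\subsection{Existence and uniqueness of self-similar solutions}
Replacing $(\Bu,p,\Bf)$ by $(\lambda\Bu(\lambda x),\lambda^2p(\lambda x),\lambda^3\Bf(\lambda x))$ preserves \eqref{NS}. Accordingly, for a $(-3)$-homogeneous force, a \emph{self-similar solution} will mean a $(-1)$-homogeneous field $\Bu\in C^2(\R^n\setminus\{0\})$ that solves \eqref{NS} in $\R^n\setminus\{0\}$ with some pressure.

For $n\geq4$ and $\Bf=0$, there is no such solution except zero \cite{Tsai98,Sverak11}. Large forces were treated by Shi \cite{Shi18} for $n=4$, and by Bang, Gui, Liu, Wang and Xie \cite{BGLWX} for $4\leq n\leq16$. Building on \cite{BGLWX,WY}, Gui, Liu, Wang and Xie \cite[Theorem 1.1]{GLWX} and, independently, Ma \cite{Ma} obtained the theorem below. Put
\[
N_f:=\|\Bf\|_{\operatorname{Lip}(\Sp)}=\|\Bf\|_{L^\infty(\Sp)}+\|\nabla^{\Sp}\Bf\|_{L^\infty(\Sp)}.
\]

\begin{theorem}\label{thm:main}
Suppose that $n\geq6$ and that $\Bf$ is locally Lipschitz and $(-3)$-homogeneous on $\R^n\setminus\{0\}$.
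\begin{itemize}
\item[(i)] The system \eqref{NS} has a self-similar solution $\Bu$ which, for each $\alpha\in(0,1)$, lies in $C^{2,\alpha}_{\rm loc}(\R^n\setminus\{0\})$ and obeys
\begin{equation}\label{eq:C2}
\|\Bu\|_{C(\Sp)}+\|\nabla\Bu\|_{C(\Sp)}+\|\nabla^2\Bu\|_{C^\alpha(\Sp)}\leq C(n,\alpha,N_f).
\end{equation}
\item[(ii)] This solution is smooth away from the origin whenever $\Bf$ is.
\item[(iii)] For some $\epsilon=\epsilon(n)>0$, the condition $N_f\leq\epsilon$ implies that there is no other self-similar solution.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm:main}.

\begin{remark}
Both earlier proofs test the pressure equation with a truncated singular weight, and then write the source $|\Bf||\Bu|$ in terms of the divergence of an auxiliary flux. In \cite{GLWX}, the flux is controlled through Riesz transform bounds for the pressure, an average over the centers of the weight, a BMO estimate and the John-Nirenberg inequality. In \cite{Ma}, it is controlled through a subcritical weight and a dyadic decomposition of the Green function of the sphere. Both proofs finish with the regularity criterion mentioned above.

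None of these steps occurs here, and we quote no result on the nonlinear system. The outside tools are the Sobolev inequality, the strong maximum principle, the linear estimates recalled in Section \ref{sec:linear}, and the Leray-Schauder theorem.
\end{remark}

\subsection{Main ideas of the proof}
Let $A_rg(y)$ denote the average of $g$ over the ball $B_r(y)$. We work with the two quantities
\begin{equation}\label{eq:MH}
\cM:=\sup_{y\in\R^n,\,r>0}r^2A_r\bigl(|\Bu|^2+|H|\bigr)(y),\qquad
\cH:=\|H_+\|_{L^\theta(\Sp)},
\end{equation}
where $\theta=\frac{(n-2)(n-1)}{2(n-3)}>\frac n2$. There are three steps.

First, the quantity $r^{2-n}\int_{B_r(y)}\left(\frac{n-2}2|\Bu|^2-nH\right)dx$ increases with $r$, up to errors caused by $H_+$ and $\Bf$. Together with the energy estimate on the sphere, this gives $\cM\lesssim1+\cH^{3/2}$.

Second, $A_r|\Bu|\leq\cM^{1/2}r^{-1}$. After the Cauchy-Schwarz inequality, the factor $r^{-1}$ becomes $r^{-1/2}$, which is integrable at $r=0$. This controls the term $\Bf\cdot\Bu$ in the equation for $H$ and gives $\cH\lesssim1+\cM^{1/2}$. Since $\frac32\cdot\frac12<1$, both quantities are bounded.

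Third, if a pointwise bound failed, rescaling would produce a nonzero unforced solution on $\R^n$ with $H\leq0$ and $\cM<\infty$. The equation for $\sqrt{-H}$ shows that its vorticity is small at large scales. By the same averaging argument as in the second step, the monotone quantity tends to zero at infinity. Hence it vanishes identically, which is a contradiction.

Several ingredients are borrowed. Lemma \ref{lem:sphere} and the test function $H_+^{(n-4)/2}$ are taken from \cite{BGLWX}, and have their roots in \cite{Tsai98,Sverak11}. The plan of closing a sublinear inequality through a Morrey bound is due to \cite{WY}, and to \cite{GLWX,Ma} in the homogeneous setting. Lemma \ref{lem:mono} is a sharp-cutoff version of the weighted pressure identity of \cite{FR94a,FR95}, at the endpoint exponent used in \cite{WY}. We derive it by the stress tensor computation familiar from harmonic maps and Yang-Mills fields \cite{Price}. The averaging argument is an elementary form of the potential estimates of Hedberg \cite{Hedberg} and Adams \cite{Adams}. Nonlinear functions of $-H$ have been used in the three-dimensional Liouville problem, for instance in \cite{Chae}. The contribution of this paper is the direct proof of Lemmas \ref{lem:morrey} and \ref{lem:head}, and the route to pointwise bounds through Proposition \ref{pro:liouville}.

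\subsection{Organization of the paper}
Section \ref{sec:prelim} collects the identities that we need. The bounds for $\cM$ and $\cH$ occupy Section \ref{sec:apriori}. Section \ref{sec:liouville} contains the Liouville theorem and the resulting $C^1$ bound, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}.

\section{Some preliminaries and a monotonicity formula}\label{sec:prelim}

Unless stated otherwise, $n$ and $\Bf$ are as in Theorem \ref{thm:main}, $\Bu$ is a self-similar solution, and $C$ depends only on $n$. Repeated indices are summed, and $\nabla$ is the full Euclidean gradient. We set
\[
L=-\Delta+\Bu\cdot\nabla,\qquad \omega_{ij}=\partial_iu_j-\partial_ju_i,\qquad |\omega|^2=\omega_{ij}\omega_{ij},\qquad w=x\cdot\Bu.
\]

\subsection{Energy estimates on the sphere}
By \eqref{NS}, $\nabla p$ is continuous and $(-3)$-homogeneous. So $p$ has a limit along each ray, and its oscillation on $\{|x|=t\}$ is $O(t^{-2})$. We normalize the common limit to be zero. Then $p(x)=-\int_1^\infty x\cdot\nabla p(tx)\,dt=-\frac12x\cdot\nabla p(x)$, so that $p$ and $H$ are $C^1$ and $(-2)$-homogeneous. In particular, $\cM$ and $\cH$ are finite.

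Multiplying \eqref{NS} by $\Bu$ and by $x$, and using $x\cdot\nabla p=-2p$, gives
\begin{align}
\div\left(H\Bu-\tfrac12\nabla|\Bu|^2\right)&=\Bf\cdot\Bu-|\nabla\Bu|^2,\label{eq:energy}\\
Lw&=2H+x\cdot\Bf.\label{eq:w}
\end{align}
Adding the pressure equation $-\Delta p=\partial_iu_j\partial_ju_i-\div\Bf$ to \eqref{eq:energy} gives
\begin{equation}\label{eq:H}
LH=-\tfrac12|\omega|^2+\Bf\cdot\Bu-\div\Bf
\end{equation}
in distributions. In particular, $\Delta H$ is locally bounded in $\R^n\setminus\{0\}$.

If $\BY$ is a continuous $k$-homogeneous field with locally bounded divergence, then pairing $\div\BY$ with a radial test function shows that
\begin{equation}\label{eq:div}
\int_{\Sp}\div\BY\,d\sigma=(n-1+k)\int_{\Sp}\BY\cdot x\,d\sigma.
\end{equation}

\begin{lemma}[Spherical energy estimate]\label{lem:sphere}
Let $m=\cH+N_f$ and $\cK=N_f^2+m+m^{3/2}$. Then
\[
\int_{\Sp}\left(|\Bu|^2+|H|\right)d\sigma\leq C\cK.
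\]
\end{lemma}

\begin{proof}
All integrals are over $\Sp$. Note that $x\cdot\nabla w=0$. Apply \eqref{eq:div} to $w\Bu-\nabla w$ and to $\frac12w_+^2\Bu-w_+\nabla w$, both of degree $-1$. By \eqref{eq:w},
\begin{align*}
\int(2H+x\cdot\Bf)&=(n-2)\int w^2,\\
\int(2H+x\cdot\Bf)w_+&=\int|\nabla w_+|^2+\frac{n-2}2\int w_+^3\geq0.
\end{align*}
The first identity gives $\int(w^2+|H|)\leq Cm$. Since $\theta>2$, the second then gives
\[
-\int Hw\leq\frac12\int(x\cdot\Bf)w_++\int H_+w_-\leq Cm\|w\|_{L^2(\Sp)}\leq Cm^{3/2}.
\]
Finally, \eqref{eq:div} applied to \eqref{eq:energy} yields
\[
\int|\nabla\Bu|^2+(n-4)\int|\Bu|^2=\int\Bf\cdot\Bu-(n-4)\int Hw\leq CN_f\|\Bu\|_{L^2(\Sp)}+Cm^{3/2},
\]
and Young's inequality finishes the proof.
\end{proof}

\subsection{Averages over balls and the monotonicity formula}
No homogeneity is assumed in this subsection. If $\BY$ is continuous and divergence free near $\overline{B_r(y)}$, then
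\begin{equation}\label{eq:moment}
\int_{B_r(y)}(x-y)\cdot\BY\,dx=0,
\end{equation}
because $x-y$ is the gradient of $\frac12(|x-y|^2-r^2)$, which vanishes on $\partial B_r(y)$.

\begin{lemma}\label{lem:avg}
If $g$ is Lipschitz near $\overline{B_\delta(y)}$, then
\begin{equation}\label{eq:avg1}
|g(y)|\leq A_\delta|g|(y)+\int_0^\delta A_r|\nabla g|(y)\,dr.
\end{equation}
If $\Bu$ is $C^1$ and divergence free near $\overline{B_\delta(y)}$, then
\begin{equation}\label{eq:avg2}
|\Bu(y)|\leq A_\delta|\Bu|(y)+\int_0^\delta A_r|\omega|(y)\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the identity
\[
\frac{d}{dr}A_rg(y)=\frac1{|B_r|}\int_{B_r(y)}\frac{x_j-y_j}{r}\,\partial_jg\,dx
\]
over $(0,\delta)$ gives \eqref{eq:avg1}. For $g=u_i$, \eqref{eq:moment} with $\BY=\partial_i\Bu$ allows us to replace $\partial_ju_i$ by $\omega_{ji}$. This gives \eqref{eq:avg2}.
\end{proof}

\begin{lemma}[Monotonicity formula]\label{lem:mono}
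Let $(\Bu,p)\in C^2\times C^1$ solve \eqref{NS} near $\overline{B_R(y)}$. Define
\[
e=\frac{n-2}2|\Bu|^2-nH,\qquad \Theta(r)=r^{2-n}\int_{B_r(y)}e\,dx.
\]
Then, for $0<r\leq R$ and with $\nu$ the outer unit normal,
\begin{equation}\label{eq:mono}
\begin{aligned}
\Theta'(r)={}&r^{2-n}\int_{\partial B_r(y)}\left((n-2)(\Bu\cdot\nu)^2-2H\right)d\sigma\\
&-(n-2)r^{1-n}\int_{B_r(y)}(x-y)\cdot\Bf\,dx.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Multiply $\div(\Bu\otimes\Bu+pI)=\Delta\Bu+\Bf$ by $x-y$ and integrate over $B_r(y)$. The viscous term drops out by \eqref{eq:moment}. The trace of $\Bu\otimes\Bu+pI$ is $|\Bu|^2+np=-e$, so
\[
\int_{B_r(y)}e\,dx=-r\int_{\partial B_r(y)}\left((\Bu\cdot\nu)^2+p\right)d\sigma+\int_{B_r(y)}(x-y)\cdot\Bf\,dx.
\]
Insert this into $\Theta'=r^{2-n}\int_{\partial B_r(y)}e\,d\sigma-(n-2)r^{1-n}\int_{B_r(y)}e\,dx$, and use $e+(n-2)p=-2H$.
\end{proof}

\subsection{Linear estimates}\label{sec:linear}
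Suppose that $\Bv,\pi\in L^1(B_2)$ satisfy $-\Delta\Bv+\nabla\pi=\Bg$ and $\div\Bv=0$ in $B_2$. Then $\Delta\pi=\div\Bg$ and $\Delta\Bv=\nabla\pi-\Bg$. For $1<q<\infty$, $k\geq0$ and $0<\alpha<1$, the interior $L^q$ and Schauder estimates (see \cite{GT} and \cite[Chapter IV]{Galdi}) give
\begin{equation}\label{eq:interior}
\begin{aligned}
\|\Bv\|_{W^{2,q}(B_1)}+\|\pi\|_{W^{1,q}(B_1)}&\leq C_q\left(\|\Bg\|_{L^q(B_2)}+\|(\Bv,\pi)\|_{L^1(B_2)}\right),\\
\|\Bv\|_{C^{k+2,\alpha}(B_1)}+\|\pi\|_{C^{k+1,\alpha}(B_1)}&\leq C_{k,\alpha}\left(\|\Bg\|_{C^{k,\alpha}(B_2)}+\|(\Bv,\pi)\|_{L^1(B_2)}\right).
\end{aligned}
\end{equation}

Let $(E,\Pi)$ be the fundamental solution of the Stokes system \cite[Section IV.2]{Galdi}. The kernels $E$ and $\Pi$ are smooth off the origin and homogeneous of degrees $2-n$ and $1-n$. Let $\Bg$ be continuous and $(-3)$-homogeneous. Since $n>3$, the integrals $\cS\Bg:=E*\Bg$ and $\Pi*\Bg$ converge absolutely for $x\neq0$. They are homogeneous of degrees $-1$ and $-2$, they are bounded on $\Sp$ by $C\|\Bg\|_{C(\Sp)}$, and they solve the Stokes system with force $\Bg$ in $\R^n$. Thus \eqref{eq:interior} implies
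\begin{equation}\label{eq:stokes}
\|\cS\Bg\|_{C^{1,\alpha}}\leq C_\alpha\|\Bg\|_{C^0},\qquad
\|\cS\Bg\|_{C^{k+2,\alpha}}\leq C_{k,\alpha}\|\Bg\|_{C^{k,\alpha}}.
\end{equation}
Here and below, H\"older norms of homogeneous fields with no indicated domain are taken on $\{\frac12\leq|x|\leq2\}$.

\section{A priori estimates for the Morrey norm and the total head pressure}\label{sec:apriori}

In this section we estimate each of $\cM$ and $\cH$ in terms of the other.

\begin{lemma}[Morrey estimate]\label{lem:morrey}
With $\cK$ as in Lemma \ref{lem:sphere}, one has $\cM\leq C\cK$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sphere} and homogeneity give $\int_{B_R(0)}(|\Bu|^2+|H|)\,dx\leq C\cK R^{n-2}$ for all $R>0$. This settles the balls $B_r(y)$ with $r\geq|y|/2$, since they lie in $B_{3r}(0)$.

For the remaining balls, we may assume by scaling that $|y|=1$ and $r<\frac12$. Since $\theta>\frac n2$, H\"older's inequality gives
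\[
J:=\int_{B_{1/2}(y)}\frac{H_+}{|x-y|^{n-2}}\,dx\leq C\cH.
\]
Integrating \eqref{eq:mono} from $r$ to $\frac12$, we find $\Theta(r)\leq\Theta(\frac12)+2J+CN_f\leq C\cK$. As $|\Bu|^2+|H|\leq e+(n+1)H_+$, it follows that
\[
r^{2-n}\int_{B_r(y)}\left(|\Bu|^2+|H|\right)dx\leq\Theta(r)+(n+1)J\leq C\cK.\qedhere
\]
\end{proof}

\begin{lemma}[Estimate for the total head pressure]\label{lem:head}
One has $\cH\leq CN_f(1+\cM^{1/2})$.
\end{lemma}

\begin{proof}
Set
\[
a=\frac{n-4}2\geq1,\qquad \phi=H_+^{\frac{a+1}2},\qquad D=\int_{\Sp}|\nabla\phi|^2d\sigma.
\]
The functions $\phi$ and $H_+^a$ are locally Lipschitz away from the origin. Since $x\cdot\nabla\phi=-(a+1)\phi$, we have $\|\phi\|_{H^1(\Sp)}^2\leq D$.

{\it Step 1.} The field $\BY=\frac1{a+1}H_+^{a+1}\Bu-H_+^a\nabla H$ has degree $1-n$, and
\[
\div\BY=H_+^aLH-\frac{4a}{(a+1)^2}|\nabla\phi|^2.
\]
By \eqref{eq:div}, this divergence has integral zero over $\Sp$. Hence \eqref{eq:H} gives
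\begin{equation}\label{eq:D}
D\leq CN_f\int_{\Sp}(\phi^2)^{\frac a{a+1}}(1+|\Bu|)\,d\sigma.
\end{equation}

{\it Step 2.} Let $\Omega=\{1<|x|<2\}$ and $\Omega'=\{\frac12<|x|<3\}$. For $0<r\leq\frac12$ and $g\geq0$, the Cauchy-Schwarz inequality and Fubini's theorem give
\[
\int_\Omega|\Bu|(A_rg)^2dx\leq\int_\Omega|\Bu|A_r(g^2)\,dx\leq\int_{\Omega'}g^2A_r|\Bu|\,dx\leq\frac{\cM^{1/2}}r\int_{\Omega'}g^2dx.
\]
Now take the norm of $L^2(\Omega,|\Bu|\,dx)$ in \eqref{eq:avg1}, written for $\phi$ with $\delta=\frac12$. By Minkowski's inequality,
\[
\left(\int_\Omega|\Bu|\phi^2dx\right)^{1/2}\leq\cM^{1/4}\left(\sqrt2\,\|\phi\|_{L^2(\Omega')}+\|\nabla\phi\|_{L^2(\Omega')}\int_0^{1/2}\frac{dr}{\sqrt r}\right).
\]
By homogeneity, this gives $\int_{\Sp}|\Bu|\phi^2d\sigma\leq C\cM^{1/2}D$. Homogeneity also gives $\int_{\Sp}|\Bu|\,d\sigma\leq CA_1|\Bu|(0)\leq C\cM^{1/2}$.

{\it Step 3.} Apply H\"older's inequality for the measure $(1+|\Bu|)\,d\sigma$ in \eqref{eq:D}. By Step 2,
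\[
D\leq CN_f(1+\cM^{1/2})D^{\frac a{a+1}}.
\]
Since $\theta=(a+1)\frac{n-1}{n-3}$, the embedding $H^1(\Sp)\subset L^{\frac{2(n-1)}{n-3}}(\Sp)$ gives $\cH\leq CD^{\frac1{a+1}}$. The lemma follows.
\end{proof}

\begin{pro}\label{pro:apriori}
Every self-similar solution satisfies
\[
\cM\leq C(N_f+N_f^6),\qquad \cH\leq C(N_f+N_f^4).
\]
\end{pro}

\begin{proof}
Lemmas \ref{lem:morrey} and \ref{lem:head} combine to give
\[
\cM\leq C\left(N_f+N_f^2+N_f\cM^{1/2}+N_f^{3/2}\cM^{3/4}\right).
\]
As $\cM$ is finite, Young's inequality yields the first bound. The second then follows from Lemma \ref{lem:head}.
\end{proof}

\section{A Liouville theorem and the pointwise estimate}\label{sec:liouville}

The solution in the next statement is not assumed to be homogeneous.

\begin{pro}[Liouville theorem]\label{pro:liouville}
Let $(\Bu,p)$ be a smooth solution of \eqref{NS} on $\R^n$ with $\Bf=0$. If $H\leq0$ and the quantity $\cM$ in \eqref{eq:MH} is finite, then $\Bu=0$.
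\end{pro}

\begin{proof}
Write $h=-H\geq0$ and $B_R=B_R(0)$. All $o(\cdot)$ terms refer to $R\to\infty$.

{\it Step 1.} By Lemma \ref{lem:mono} with $y=0$, the function $\Theta$ is nonnegative and nondecreasing, and $\Theta'(r)\geq2r^{2-n}\int_{\partial B_r}h\,d\sigma$. It is also bounded by $C\cM$. Hence $\int_{\R^n}h|x|^{2-n}dx<\infty$, and dominated convergence gives
\begin{equation}\label{eq:hsmall}
\int_{B_R}h\,dx=o(R^{n-2}).
\end{equation}

{\it Step 2.} We claim that $|\omega|^2=\mu\sqrt h$ for a function $\mu\geq0$ with
\begin{equation}\label{eq:musmall}
\int_{B_R}\mu\,dx=o(R^{n-3}).
\end{equation}
By \eqref{eq:H}, $Lh=\frac12|\omega|^2\geq0$. If $h$ vanishes somewhere, the strong maximum principle gives $h\equiv0$. Then $\omega\equiv0$, and we take $\mu=0$. Otherwise, we take $\mu=|\omega|^2/\sqrt h$ and observe that
\[
L\sqrt h=\frac{Lh}{2\sqrt h}+\frac{|\nabla h|^2}{4h^{3/2}}\geq\frac\mu4.
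\]
Multiply by a standard cutoff $\xi\in C_c^\infty(B_{2R})$ with $\xi=1$ on $B_R$, and move all derivatives onto $\xi$. This gives
\begin{align*}
\int_{B_R}\mu\,dx&\leq C\int_{B_{2R}}\sqrt h\left(\frac1{R^2}+\frac{|\Bu|}R\right)dx\\
&\leq C(1+\cM^{1/2})R^{\frac n2-2}\left(\int_{B_{2R}}h\,dx\right)^{1/2},
\end{align*}
so \eqref{eq:musmall} follows from \eqref{eq:hsmall}.

{\it Step 3.} Both $A_r|\Bu|$ and $A_r\sqrt h$ are at most $\cM^{1/2}/r$. By the Cauchy-Schwarz inequality and Fubini's theorem,
\[
\int_{B_R}(A_r|\omega|)^2dx\leq\int_{B_R}\bigl(A_r\sqrt h\,\bigr)(A_r\mu)\,dx\leq\frac{\cM^{1/2}}r\int_{B_{R+r}}\mu\,dx.
\]
Taking the norm of $L^2(B_R)$ in \eqref{eq:avg2}, we obtain for every $\delta>0$
\[
\|\Bu\|_{L^2(B_R)}\leq C\cM^{1/2}\frac{R^{n/2}}\delta+2\cM^{1/4}\left(\delta\int_{B_{R+\delta}}\mu\,dx\right)^{1/2}.
\]
Choose $\delta=\Lambda R$ with $\Lambda>0$ fixed. By \eqref{eq:musmall},
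\[
\limsup_{R\to\infty}R^{1-\frac n2}\|\Bu\|_{L^2(B_R)}\leq\frac{C\cM^{1/2}}\Lambda.
\]
Since $\Lambda$ is arbitrary, $\int_{B_R}|\Bu|^2dx=o(R^{n-2})$. Together with \eqref{eq:hsmall}, this says that $\Theta(R)\to0$. A nonnegative nondecreasing function with limit zero vanishes identically, and therefore $\Bu=0$.
\end{proof}

\begin{pro}[$C^1$ estimate]\label{pro:C1}
If $N_f\leq N$, then every self-similar solution satisfies $|\Bu|+|\nabla\Bu|\leq C(n,N)$ on $\Sp$.
\end{pro}

\begin{proof}
Suppose not. Then there are self-similar solutions $(\Bu_k,p_k)$, with forces satisfying $\|\Bf_k\|_{\operatorname{Lip}(\Sp)}\leq N$, such that
\[
\lambda_k:=\max_{\Sp}\left(|\Bu_k|+|\nabla\Bu_k|^{1/2}\right)\to\infty.
\]
Let the maximum be attained at $y_k$, and define
\[
(\BU_k,P_k,\BF_k)(x)=\left(\lambda_k^{-1}\Bu_k,\lambda_k^{-2}p_k,\lambda_k^{-3}\Bf_k\right)\left(y_k+\lambda_k^{-1}x\right).
\]
This triple solves \eqref{NS} in $B_{\lambda_k/2}$. By homogeneity, $|\BU_k|+|\nabla\BU_k|^{1/2}\leq2$ and $|\BF_k|\leq8N\lambda_k^{-3}$ there. The quantity $\cM$ is unchanged by the rescaling, so it is bounded uniformly in $k$ by Proposition \ref{pro:apriori}. In particular, $P_k$ is bounded in $L^1_{\rm loc}$. The same proposition and $\theta>\frac n2$ give
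\[
\left\|\left(\tfrac12|\BU_k|^2+P_k\right)_+\right\|_{L^\theta(B_{\lambda_k/2})}\leq C(n,N)\lambda_k^{\frac n\theta-2}\to0.
\]

Apply \eqref{eq:interior} with the bounded force $\BF_k-(\BU_k\cdot\nabla)\BU_k$ and some $q>n$. A subsequence of $(\BU_k,P_k)$ then converges in $C^1_{\rm loc}\times C^0_{\rm loc}$ to a solution $(\BU,P)$ of the unforced system on $\R^n$. The limit is smooth, by repeated use of \eqref{eq:interior}. It has nonpositive head pressure and finite $\cM$, so $\BU=0$ by Proposition \ref{pro:liouville}. This contradicts $|\BU(0)|+|\nabla\BU(0)|^{1/2}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

What remains is a routine fixed point argument, of the same type as in \cite{BGLWX,Ma}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1. The fixed point equation.} Let $X$ be the Banach space of $(-1)$-homogeneous $C^1$ fields on $\R^n\setminus\{0\}$, with norm $\|\Bu\|=\max_{\Sp}(|\Bu|+|\nabla\Bu|)$. Define
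\[
\cB(\Bu,\Bv)=\cS\bigl((\Bu\cdot\nabla)\Bv\bigr),\qquad T\Bu=\cS\Bf-\cB(\Bu,\Bu).
\]
By \eqref{eq:stokes}, $\|\cB(\Bu,\Bv)\|\leq C_0\|\Bu\|\|\Bv\|$ with $C_0=C_0(n)$, and $T$ maps bounded subsets of $X$ to bounded subsets of $C^{1,\alpha}$. So $T:X\to X$ is continuous and compact.

A fixed point of $T$ lies in $C^{1,\alpha}$, and hence in $C^{2,\alpha}$ by \eqref{eq:stokes}. It is therefore a self-similar solution. Conversely, let $\Bu$ be a self-similar solution, and put $\Bg=\Bf-(\Bu\cdot\nabla)\Bu$. Since $\Bu=O(|x|^{-1})$, $|\nabla\Bu|+|p|=O(|x|^{-2})$ and $n>3$, the system \eqref{NS} holds across the origin in distributions. Thus $p-\Pi*\Bg$ is harmonic in $\R^n$ and homogeneous of negative degree, so it vanishes. The same reasoning then applies to $\Bu-\cS\Bg$, and gives $\Bu=T\Bu$.

{\it Step 2. Uniqueness.} There is $\epsilon=\epsilon(n)>0$ such that, for all self-similar solutions,
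\begin{equation}\label{eq:small}
N_f\leq\epsilon\quad\Longrightarrow\quad C_0\|\Bu\|\leq\tfrac14.
\end{equation}
Indeed, consider any sequence of solutions whose forces tend to zero in $\operatorname{Lip}(\Sp)$. It is bounded in $X$ by Proposition \ref{pro:C1}, and hence in $C^{1,\alpha}$ by Step 1. It tends to zero in $L^2_{\rm loc}$ by Proposition \ref{pro:apriori}. So it tends to zero in $X$, and \eqref{eq:small} follows.

If $N_f\leq\epsilon$ and $\Bu,\Bv$ are two self-similar solutions, then
\[
\|\Bu-\Bv\|=\|\cB(\Bu-\Bv,\Bu)+\cB(\Bv,\Bu-\Bv)\|\leq\tfrac12\|\Bu-\Bv\|.
\]
Hence $\Bu=\Bv$, which is (iii).

{\it Step 3. Existence and regularity.} By the Leray-Schauder theorem \cite[Theorem 11.3]{GT}, the continuous compact map $T$ has a fixed point provided that the solutions of $\Bu=tT\Bu$, $0<t\leq1$, form a bounded set. For such a solution, $\Bv=t\Bu$ satisfies $\Bv=\cS(t^2\Bf)-\cB(\Bv,\Bv)$. So $\Bv$ is a self-similar solution with force $t^2\Bf$.

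If $t^2N_f\leq\epsilon$, then \eqref{eq:small} applies to $\Bv$, and the identity $\Bu=t\cS\Bf-\cB(\Bv,\Bu)$ gives $\|\Bu\|\leq CN_f+\frac14\|\Bu\|$. If $t^2N_f>\epsilon$, then Proposition \ref{pro:C1} gives $\|\Bu\|=t^{-1}\|\Bv\|\leq(N_f/\epsilon)^{1/2}C(n,N_f)$. In both cases $\|\Bu\|$ is bounded in terms of $n$ and $N_f$.

Thus $T$ has a fixed point $\Bu$, with $\|\Bu\|\leq C(n,N_f)$. Applying the two estimates in \eqref{eq:stokes} successively to $\Bu=\cS(\Bf-(\Bu\cdot\nabla)\Bu)$ gives \eqref{eq:C2} for every $\alpha\in(0,1)$, which proves (i). If $\Bf$ is smooth, the second estimate in \eqref{eq:stokes} and induction on $k$ give (ii).
\end{proof}

\end{document}
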